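\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cst}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Elementary classes of transitive spaces are near Hilbert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mazur's rotation problem ; Kat\v{e}tov function ; ultrapower ; type and cotype ; quasi-Banach space}
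\subjclass[2020]{46B04 ; 46B08 ; 46C15 ; 46A16}

\begin{abstract}
  We study the isomorphic part of Mazur's rotation problem through Kat\v{e}tov functions over a line.
  If all separable Banach spaces elementarily equivalent to $X$ are transitive, then $X$ has type $p$ and cotype $q$ for all $p<2<q$.
  If these functions can be transported between nearby lines with some uniformity, then $X$ is isomorphic to a Hilbert space, and this holds without assuming local convexity.

  An infinite tensor product in $L_p$ shows that transport at each point separately does not suffice.
  Mazur's problem itself remains open.
\end{abstract}

\maketitle

\section*{Introduction}

All spaces in this paper are real, and $\Iso_L(X)$ is the group of surjective linear isometries of $X$, with the topology of point-wise convergence.
The space $X$ is \emph{transitive} if this group has a single orbit on the unit sphere, and \emph{almost transitive} if it has a dense one.
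Mazur's rotation problem, recorded in \cite{Banach}, asks whether a separable transitive Banach space must be a Hilbert space.
It is not even known whether it must be isomorphic to one; see the survey \cite{CFR}.

This problem appears in the title of the paper \cite{Gurarij} in which the Gurarij space was introduced.
Ben Yaacov \cite{BenYaacov} rebuilt that space from convex Kat\v{e}tov functions, which describe one-point extensions, and deduced that its isometry group is a universal Polish group.
The Gurarij space is almost transitive but not transitive, and it is natural to ask whether amalgamating one-point extensions in some smaller class could yield a counterexample to Mazur's problem.
In the classical examples, namely the Gurarij space and $L_p[0,1]$, the outcome is determined by local information, that is, by the ultrapower.
We therefore consider the following form of the problem: what can be said of $X$ if its first order theory forces every separable model to be transitive?

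We prove three results.
First, such a space has type $p$ and cotype $q$ for all $p<2<q$ (Theorem~\ref{thm:Elementary}).
The main step needs no assumption on ultrapowers: in a reflexive separable transitive space, and in its dual, the unit sphere has positive lower curvature at every point and in every direction (Proposition~\ref{prp:Curvature}).
Second, suppose that the Kat\v{e}tov function of a vector $f$ over a line can always be dominated over any line within a fixed distance, at the price of moving $f$ by at most $\theta\|f\|$, for a single $\theta<1$.
Then the space is isomorphic to a Hilbert space, even if it was only assumed to be quasi-Banach (Theorem~\ref{thm:Uniform}).
Third, the point-wise version of this condition, which every separable transitive space satisfies, also holds in an almost transitive subspace of $L_p$ containing $\ell_p$ (Theorem~\ref{thm:Example}).
These are partial results. We neither prove nor refute that every separable transitive Banach space is isomorphic to a Hilbert space.

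Let us describe the closest earlier work.
Ferenczi and Rosendal \cite{FR} showed that separable transitive spaces are strictly convex and smooth.
Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in \cite{CDKKLM}, motivated by Effros's Theorem, introduced \emph{uniform micro-semitransitivity}: sufficiently close unit vectors are related by a contraction close to the identity in operator norm.
They showed that it implies uniform convexity and uniform smoothness.
Cabello S\'anchez \cite{Cabello} deduced from Effros's Theorem that finite-dimensional $1$-complemented subspaces of separable transitive spaces have this property.
He also proved that $X$ is isomorphic to a Hilbert space if, for some $\Lambda<3$, any unit vectors $x,y$ are related by an isometry within $\Lambda\|x-y\|$ of the identity.
Our second condition is implied by both of these hypotheses, with no restriction on $\Lambda$, and involves only one vector at a time.
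For quasi-Banach spaces, it is noted in \cite{CGK} that the usual argument against transitivity, which relies on smooth points, is unavailable.

In Section~\ref{sec:Katetov} we define the transport property, which we call mobility.
Sections~\ref{sec:Below} and~\ref{sec:Above} derive from it lower and upper bounds on curvature.
In both, a function is touched by a parabola at some point that we do not control, and mobility transfers the estimate to the point that interests us.
The example is constructed in Section~\ref{sec:Tensor}, and the theorems are assembled in Section~\ref{sec:Main}.

\section{Kat\v{e}tov functions over a line}
\label{sec:Katetov}

For $0<r\leq 1$, an \emph{$r$-Banach space} is a complete quasi-normed space in which $\|x+y\|^r \leq \|x\|^r+\|y\|^r$.
The case $r=1$ is that of Banach spaces, and every quasi-Banach space is isomorphic to an $r$-Banach space for some $r$.
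By homogeneity, the function $t\mapsto\|x+tf\|$ carries the same information as the Kat\v{e}tov function $a\mapsto\|f-a\|$ on the line $\bR x$.
We compare such functions as follows.

\begin{dfn}
  Let $X$ be an $r$-Banach space.
  We write $(y,g)\preceq(x,f)$ if $\|y+tg\|\leq\|x+tf\|$ for all $t\in\bR$.
  \begin{enumerate}
  \item $X$ is \emph{mobile} if for every unit vector $x$, every $f\in X$ and every $\theta>0$ there is $\delta>0$ with the following property: for all unit vectors $x',y$ within $\delta$ of $x$, there is $g$ such that $\|g-f\|\leq\theta\|f\|$ and $(y,g)\preceq(x',f)$.
  \item Let $0<\delta\leq1$ and $0<\theta<1$.
    Then $X$ is \emph{$(\delta,\theta)$-mobile} if for all unit vectors $x,y$ with $\|x-y\|\leq\delta$ and every $f\in X$, there is $g$ such that $\|g-f\|\leq\theta\|f\|$ and $(y,g)\preceq(x,f)$.
  \end{enumerate}
\end{dfn}

The relation $\preceq$ is transitive, and $(Tx,Tf)\preceq(x,f)$ for every linear contraction $T$.

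\begin{fct}[Effros \cite{Effros}]
  \label{fct:Effros}
  If a Polish group acts continuously and transitively on a Polish space, then $Ux$ is a neighbourhood of $x$ for every point $x$ and every neighbourhood $U$ of the identity.
\end{fct}

\begin{lem}
  \label{lem:Effros}
  A separable transitive $r$-Banach space $X$ is mobile.
  Assume in addition that the set of pairs of unit vectors is totally bounded modulo $\Iso_L(X)$.
  Then $X$ is $(\delta,1/2)$-mobile for some $\delta$.
\end{lem}
\begin{proof}
  The group $\Iso_L(X)$ is Polish.
  Let $x_n$ and $y_n$ be unit vectors tending to $x$.
  By Fact~\ref{fct:Effros} there are isometries $U_n,V_n\to\id$ with $U_nx=x_n$ and $V_nx=y_n$.
  Then $T_n=V_nU_n^{-1}$ tends to $\id$ and sends $x_n$ to $y_n$.
  Consequently, whenever $f_n\to f$,
  \begin{gather}
    \label{eq:Effros}
    (y_n,T_nf_n)\preceq(x_n,f_n) \qquad\text{and}\qquad \|T_nf_n-f_n\|\to0.
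  \end{gather}
  Taking $f_n=f$ proves mobility.

  If the second assertion failed, there would be unit vectors $x_n,y_n,f_n$ with $\|x_n-y_n\|\to0$, such that no $g$ within $1/2$ of $f_n$ satisfies $(y_n,g)\preceq(x_n,f_n)$.
  By total boundedness, after passing to a subsequence and applying an isometry to each triple, we may assume that $(x_n,f_n)$ is a Cauchy sequence.
  This contradicts \eqref{eq:Effros}.
\end{proof}

\begin{lem}
  \label{lem:Chain}
  Let $X$ be a $(\delta,\theta)$-mobile $r$-Banach space.
  For all unit vectors $x,y$ and every $f$ there is $g$ with $(y,g)\preceq(x,f)$.
  If $X$ is a Banach space, we can also have $\|g\|\geq c\|f\|$, where $c>0$ depends only on $\delta$ and $\theta$.
\end{lem}
\begin{proof}
  Since $(-y,g)\preceq(x,f)$ implies $(y,-g)\preceq(x,f)$, we may replace $y$ by $-y$.
  In particular we may assume that $y\neq-x$.
  Projecting the segment $[x,y]$ radially gives a continuous path in the sphere.
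  We cut it into steps of size at most $\delta$ and apply the definition at each step.

  In a Banach space we may assume that $\|x+y\|\geq1$.
  For $1/2\leq\lambda\leq1$ we then have $\|\lambda x+(1-\lambda)y\|\geq\max(2\lambda-1,1-\lambda)\geq1/3$, and symmetrically for $\lambda\leq1/2$.
  The path is therefore $12$-Lipschitz on $[0,1]$, so $N=\lceil12/\delta\rceil$ steps suffice, and $c=(1-\theta)^N$ will do.
\end{proof}

\section{Curvature from below}
\label{sec:Below}

We measure curvature by the second difference of $F=\frac12\|{\cdot}\|^2$, namely
\begin{gather*}
  \Delta(x,f)=F(x+f)+F(x-f)-2F(x).
\end{gather*}
It is homogeneous of degree two in the pair $(x,f)$.
If $x,y$ are unit vectors and $(y,g)\preceq(x,f)$, then $\Delta(y,tg)\leq\Delta(x,tf)$ for all $t$.
Throughout this section $X$ is a Banach space, and we put
\begin{gather*}
  \gamma_X(\eps)=\inf\bigl\{\Delta(x,f)\colon\|x\|=1,\ \|f\|\geq\eps\bigr\}.
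\end{gather*}
When $x$ is a unit vector and $\psi$ a norm one functional with $\psi(x)=1$, we also put
\begin{gather}
  \label{eq:Bregman}
  D(e)=F(x+e)-F(x)-\psi(e)=\tfrac12\bigl(\|x+e\|-1\bigr)^2+\bigl(\|x+e\|-\psi(x+e)\bigr).
\end{gather}
Thus $D\geq0$, $D(0)=0$, and $D(e)+D(-e)=\Delta(x,e)$.

Our first lemma adapts an argument of Finet \cite{Finet}.

\begin{lem}
  \label{lem:Finet}
  Let $X$ be reflexive and $c>0$.
  Suppose that for all unit vectors $x,y$ and every $f$ there is $g$ with $(y,g)\preceq(x,f)$ and $\|g\|\geq c\|f\|$.
  Then $\gamma_X(\eps)>0$ for all $\eps>0$.
\end{lem}
\begin{proof}
  The unit ball of a reflexive space has a strongly exposed point $y$ (see \cite[Chapter~5]{BL}).
  Let $\psi$ be a norm one functional exposing it strongly.
  If $\gamma_X(\eps)=0$, the hypothesis provides $g_n$ with $\|g_n\|\geq c\eps$ and $\Delta(y,g_n)\to0$.
  By \eqref{eq:Bregman} at the point $y$, both $\|y+g_n\|$ and $\psi(y+g_n)$ tend to $1$.
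  Hence $g_n\to0$, a contradiction.
\end{proof}

The next lemma says that a direction in which the sphere is too flat cannot be transported to a whole neighbourhood.

\begin{lem}
  \label{lem:Below}
  Let $x,f$ be unit vectors, $0<\delta\leq1$ and $0<\theta<1$.
  Suppose that $\gamma=\gamma_X(\delta/10)>0$, and that for every unit vector $y$ with $\|y-x\|\leq\delta$ there is $g$ with $\|g-f\|\leq\theta$ and $(y,g)\preceq(x,f)$.
  Then
  \begin{gather*}
    \Delta(x,sf)\geq2\gamma(1-\theta)^2s^2 \qquad\text{for all } |s|\leq\delta/10.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $D$ be as in \eqref{eq:Bregman}, and let $\varphi$ be a norm one functional with $\varphi(f)=1$.
  On the ball $\|e\|\leq\delta/2$ consider the bounded function
  \begin{gather*}
    \Psi(e)=D(e)-\gamma\varphi(e)^2.
  \end{gather*}
  Suppose that $\delta/4\leq\|e\|\leq\delta/2$, and put $m=x+e/2$.
  Then $3/4\leq\|m\|\leq5/4$ and $\|e/2\|/\|m\|\geq\delta/10$, so
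  \begin{gather*}
    D(e)\geq D(e)+D(0)-2D(e/2)=\Delta(m,e/2)\geq\gamma/2.
  \end{gather*}
  Since $\varphi(e)^2\leq1/4$, it follows that $\Psi(e)\geq\gamma/4$.
  On the other hand, $\Psi(0)=0$.

  Fix $0<\eta<\gamma/4$ and choose $e$ with $\Psi(e)<\inf\Psi+\eta$.
  By the above, $\|e\|<\delta/4$.
  Put $z=x+e$ and $y=z/\|z\|$, so that $\|y-x\|\leq\delta$, and let $g$ be given by the hypothesis.
  Then $\varphi(g)\geq1-\theta$, and the vector $h=s\|z\|g$ has norm at most $\delta/4$.
  Thus $e\pm h$ lie in the domain of $\Psi$, and
  \begin{align*}
    -2\eta
    &\leq\Psi(e+h)+\Psi(e-h)-2\Psi(e)
    =\Delta(z,h)-2\gamma\varphi(h)^2\\
    &\leq\|z\|^2\bigl(\Delta(x,sf)-2\gamma(1-\theta)^2s^2\bigr).
  \end{align*}
  As $\|z\|\geq3/4$ and $\eta$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{prp}
  \label{prp:Curvature}
  Let $X$ be a reflexive separable transitive Banach space.
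  Then in $X$, as well as in $X^*$, all unit vectors $x,f$ satisfy
  \begin{gather*}
    \liminf_{s\to0}\,\Delta(x,sf)/s^2>0.
  \end{gather*}
  In particular, neither $X$ nor $X^*$ has a subspace isometric to $\ell_q^2$ with $q>2$.
\end{prp}
\begin{proof}
  Lemma~\ref{lem:Finet} applies with $c=1$, and $X$ is mobile by Lemma~\ref{lem:Effros}.
  The inequality in $X$ is therefore a consequence of Lemma~\ref{lem:Below}, with $\theta=1/2$.

  The dual is reflexive and separable, so it remains to see that it is transitive.
  By Mazur's Theorem $X$ has a smooth point, hence is smooth.
  Let $\varphi$ and $\psi$ be norm one functionals, attaining the value $1$ at unit vectors $x$ and $y$ respectively, and let $T\in\Iso_L(X)$ send $x$ to $y$.
  Then $T^*\psi$ is a norming functional for $x$, so $T^*\psi=\varphi$.

  Finally, in $\ell_q^2$ we have $\Delta(e_1,se_2)=(1+|s|^q)^{2/q}-1$, which is $o(s^2)$ when $q>2$.
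\end{proof}

\section{Curvature from above}
\label{sec:Above}

In this section $X$ is a $(\delta,\theta)$-mobile $r$-Banach space.
We shall show that its quasi-norm is a norm, and is smooth of power type two.

\begin{lem}
  \label{lem:Above}
  There is a constant $M$ such that for all $x,f\in X$ there is $g$ with $\|g-f\|\leq\theta\|f\|$ and
  \begin{gather*}
    \Delta(x,tg)\leq M^2t^2\|f\|^2 \qquad\text{for all } t\in\bR.
  \end{gather*}
\end{lem}
\begin{proof}
  If $x=0$ or $f=0$ we take $g=f$, and any $M\geq1$ works.
  Otherwise, by homogeneity, we may assume that $x$ and $f$ are unit vectors.
  Choose $0<\eta<1$, depending only on $r$ and $\delta$, such that $\|z-x\|\leq\eta$ and $\|z\|\geq1$ imply $\|z\|\leq2$ and $\bigl\|z/\|z\|-x\bigr\|\leq\delta$.
  Then choose $\Lambda$ such that $(1+|s|^r)^{1/r}\leq\Lambda s^2$ whenever $|s|\geq\eta$.

  The continuous function $s\mapsto\|x+sf\|-\Lambda s^2$ equals $1$ at $s=0$, and is non-positive for $|s|\geq\eta$.
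  It therefore attains its maximum at some $s_0$ with $|s_0|<\eta$.
  The vector $z=x+s_0f$ satisfies $1\leq\|z\|\leq2$ and
  \begin{gather*}
    \|z+sf\|\leq\|z\|+2\Lambda s_0s+\Lambda s^2 \qquad\text{for all } s\in\bR.
  \end{gather*}
  Putting $y=z/\|z\|$ and $a=2\Lambda s_0$, we obtain $\|y+tf\|\leq1+at+2\Lambda t^2$ for all $t$, with $|a|\leq2\Lambda$.
  For $|t|\leq1$ this gives
  \begin{gather*}
    \Delta(y,tf)\leq(1+2\Lambda t^2)^2+a^2t^2-1\leq(4\Lambda+8\Lambda^2)t^2,
  \end{gather*}
  while for $|t|\geq1$ we have $\Delta(y,tf)\leq4^{1/r}t^2$ trivially.
  Since $\|y-x\|\leq\delta$, there is $g$ with $\|g-f\|\leq\theta$ and $(x,g)\preceq(y,f)$, and it is as required.
\end{proof}

In the absence of convexity we cannot add up such estimates directly, so we pass through martingales.
Let $\eps_1,\eps_2,\dots$ be independent random signs.
For a random vector $u$ put $\|u\|_2=(\bE\|u\|^2)^{1/2}$, which is an $r$-norm by Minkowski's inequality in $L_{2/r}$.

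\begin{lem}
  \label{lem:Type}
  There is a constant $T$ such that $\|\sum\eps_ix_i\|_2\leq T(\sum\|x_i\|^2)^{1/2}$ for every finite sequence in $X$.
\end{lem}
\begin{proof}
  Let $T_n$ be the least constant such that
  \begin{gather*}
    \Bigl\|\sum_{i\leq n}\eps_id_i\Bigr\|_2\leq T_n\Bigl(\sum_{i\leq n}\|d_i\|_2^2\Bigr)^{1/2}
  \end{gather*}
  whenever each $d_i$ is an $X$-valued function of $\eps_1,\dots,\eps_{i-1}$.
  It is finite, by the $r$-triangle inequality.
  Given such $d_i$, define $g_i$ recursively by applying Lemma~\ref{lem:Above} to $x=\sum_{j<i}\eps_jg_j$ and $f=d_i$.
  Then $g_i$ is again a function of $\eps_1,\dots,\eps_{i-1}$, and averaging over one sign at a time yields
  \begin{gather*}
    \Bigl\|\sum\eps_ig_i\Bigr\|_2^2\leq M^2\sum\|d_i\|_2^2.
  \end{gather*}
  Since $\|d_i-g_i\|\leq\theta\|d_i\|$, the definition of $T_n$ also gives $\|\sum\eps_i(d_i-g_i)\|_2^2\leq\theta^2T_n^2\sum\|d_i\|_2^2$.
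  Hence $T_n^r\leq M^r+\theta^rT_n^r$, and we may take $T=M(1-\theta^r)^{-1/r}$.
\end{proof}

\begin{lem}
  \label{lem:Convex}
  The quasi-norm of $X$ is a norm.
\end{lem}
\begin{proof}
  A quasi-Banach space of type $2$ is locally convex, by Kalton \cite{Kalton}; we recall the argument.
  Let $b_n$ be the supremum of $\|x_1+\dots+x_n\|$ over $x_i$ in the unit ball.
  Given $2n$ vectors in the ball, Lemma~\ref{lem:Type} provides signs with $\|\sum\eps_ix_i\|\leq T\sqrt{2n}$, and we may assume that at most $n$ of them are negative.
  From $\sum x_i=\sum\eps_ix_i+2\sum_{\eps_i=-1}x_i$ we obtain
  \begin{gather*}
    \Bigl(\frac{b_{2n}}{2n}\Bigr)^r\leq\Bigl(\frac{b_n}{n}\Bigr)^r+T^r(2n)^{-r/2}.
  \end{gather*}
  Thus $b_{2^k}/2^k$ is bounded, and so is the convex hull of the unit ball.
  In particular (assuming $X\neq0$) there is a linear functional $\varphi$ whose supremum on the unit ball is $1$.

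  Let $x$ be a unit vector and $f\in X$.
  For $\eta>0$ choose a unit vector $y$ with $\varphi(y)>1-\eta$, and use Lemma~\ref{lem:Chain} to find $g$ with $(y,g)\preceq(x,f)$.
  Then
  \begin{gather*}
    \|x+f\|+\|x-f\|\geq\varphi(y+g)+\varphi(y-g)>2-2\eta.
  \end{gather*}
  It follows that $\|x+f\|+\|x-f\|\geq2\|x\|$ for all $x$ and $f$, which is the triangle inequality.
\end{proof}

\begin{lem}
  \label{lem:Smooth}
  We have $\Delta(x,f)\leq S^2\|f\|^2$ for all $x,f\in X$, where $S=M/(1-\theta)$.
\end{lem}
\begin{proof}
  Put $f_0=f$.
  Let $g_k$ be given by Lemma~\ref{lem:Above} for $x$ and $f_k$, and put $f_{k+1}=f_k-g_k$.
  Then $\|f_k\|\leq\theta^k\|f\|$ and $f=\sum g_k$.
  The weights $w_k=(1-\theta)\theta^k$ add up to $1$, and the vectors $g_k/w_k$ are bounded.
  By Lemma~\ref{lem:Convex} the function $\Delta(x,\cdot)$ is convex, so
  \begin{gather*}
    \Delta(x,f)\leq\sum_kw_k\,\Delta(x,g_k/w_k)\leq\sum_kw_k\,\frac{M^2\theta^{2k}\|f\|^2}{w_k^2}=S^2\|f\|^2.
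    \qedhere
  \end{gather*}
\end{proof}

\section{An infinite tensor product}
\label{sec:Tensor}

Fix $2<p<\infty$.
The space $L_p[0,1]$ is almost transitive but not mobile.
Indeed, if $x,f$ are disjointly supported unit vectors, $y$ is a unit vector of full support and $(y,g)\preceq(x,f)$, then a second order expansion forces $\int|y|^{p-2}g^2=0$, so $g=0$.
We are going to remove this obstruction by passing to a subspace in which every non-zero function has full support.
The construction combines von Neumann's incomplete tensor product with the change of density used in the usual proof that $L_p$ is almost transitive.

\begin{dfn}
  A \emph{marked space} is a finite-dimensional subspace $E\subseteq L_p(\Omega_E,\mu_E)$, over a standard probability space, which contains the constant $1$ and whose non-zero elements are non-zero almost everywhere.
\end{dfn}

If $E$ and $E'$ are marked, then so is $E\otimes E'\subseteq L_p(\mu_E\times\mu_{E'})$, by Fubini's Theorem.
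If $x\in E$ is a unit vector, then
\begin{gather*}
  E/x=\{f/x\colon f\in E\}\subseteq L_p(\Omega_E,|x|^p\mu_E)
\end{gather*}
is marked as well.

\begin{cst}
  Let $V$ be the span of $1$ and $s$ in $L_p([0,1],ds)$.
  Choose a countable family $\cF$ of marked spaces which contains $V$, is closed under tensor products, and has the following property: for every $E\in\cF$, the unit vectors $x\in E$ with $E/x\in\cF$ are dense in the sphere of $E$.
  Such a family is obtained by closing off in countably many steps.
  Let $(E_i)_{i\geq1}$ list every member of $\cF$ infinitely often, let $(\Omega,\mu)$ be the product of the underlying probability spaces, and define
  \begin{gather*}
    X_p=\overline{\bigcup_nE_1\otimes\dots\otimes E_n}\subseteq L_p(\Omega,\mu).
  \end{gather*}
\end{cst}

\begin{lem}
  \label{lem:TensorTransitive}
  The space $X_p$ is almost transitive, and contains an isomorphic copy of $\ell_p$.
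\end{lem}
\begin{proof}
  Let $E=E_1\otimes\dots\otimes E_n$, and let $x\in E$ be a unit vector with $E/x\in\cF$.
  Division by $x$ is an isometry from $L_p(\mu)$ onto $L_p(|x|^p\mu)$.
  It sends $x$ to $1$, and sends $X_p$ onto the space constructed from the sequence $E/x,E_{n+1},E_{n+2},\dots$.
  This sequence also lists every member of $\cF$ infinitely often, so it is a rearrangement of $(E_i)$.
  Permuting the coordinates accordingly, we obtain an element of $\Iso_L(X_p)$ which sends $x$ to $1$.
  Such vectors $x$ are dense in the sphere.

  Let $u_n\in X_p$ be the product of the functions $s$ taken from $n$ distinct copies of $V$.
  The ratio of its $L_2$ norm to its $L_p$ norm is the $n$th power of the corresponding ratio for $s$, and so tends to $0$.
  By Kadec and Pe\l czy\'nski \cite{KP}, a closed subspace of $L_p$ on which these two norms are not equivalent contains a copy of $\ell_p$.
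\end{proof}

\begin{lem}
  \label{lem:TensorSupport}
  Every non-zero $v\in X_p$ is non-zero almost everywhere.
\end{lem}
\begin{proof}
  Fix $n$, and write $\Omega=\Omega'\times\Omega''$, where $\Omega'$ consists of the first $n$ coordinates.
  Let $e_1,\dots,e_k$ be a basis of the marked space $E=E_1\otimes\dots\otimes E_n$.
  Integration over $\Omega'$ against biorthogonal functions shows that $E\otimes L_p(\Omega'')$ is closed in $L_p(\Omega)$, so it contains $X_p$.
  Thus $v(\omega',\omega'')=\sum e_j(\omega')v_j(\omega'')$.
  Since $E$ is marked, the set $\{v=0\}$ agrees, up to a null set, with $\{v_1=\dots=v_k=0\}$.
  It is therefore independent of the first $n$ coordinates, for every $n$.
  By Kolmogorov's zero-one law it has measure $0$ or $1$, and the latter is excluded.
\end{proof}

\begin{lem}
  \label{lem:TensorMobile}
  The space $X_p$ is mobile.
\end{lem}
\begin{proof}
  Fix a unit vector $x$, a non-zero $f$ and $\theta>0$.
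  For a unit vector $z\in X_p$ put
  \begin{gather*}
    \lambda_z=\int|z|^{p-2}zf\,d\mu,\qquad h_z=f-\lambda_zz.
  \end{gather*}
  Both depend continuously on $z$, and $\|az+bh_z\|\geq|a|$ for all scalars $a,b$.
  Choose $0<\rho<1$ with $2(1-\rho)<\theta$.

  If $h_x=0$, then $g=\lambda_{x'}y$ satisfies $(y,g)\preceq(x',f)$, and tends to $f$ as $x',y\to x$.
  We may therefore assume that $h_x\neq0$.
  We claim that for all unit vectors $x',y$ close enough to $x$,
  \begin{gather}
    \label{eq:Plane}
    \|ay+\rho bh_y\|\leq\|ax'+bh_{x'}\| \qquad\text{for all } a,b\in\bR.
  \end{gather}
  Granting this, $g=\lambda_{x'}y+\rho h_y$ satisfies $(y,g)\preceq(x',f)$, as we see by taking $a=1+t\lambda_{x'}$ and $b=t$.
  Moreover, $g\to f-(1-\rho)h_x$ as $x',y\to x$, and $\|h_x\|\leq2\|f\|$.
  Hence $\|g-f\|\leq\theta\|f\|$ when $x'$ and $y$ are close enough to $x$.

  To prove \eqref{eq:Plane}, let $\xi_z(t)=\|z+th_z\|^p$.
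  Then $\xi_z(0)=1$ and $\xi_z'(0)=0$, while
  \begin{gather*}
    \xi_z''(t)=p(p-1)\int|z+th_z|^{p-2}h_z^2\,d\mu
  \end{gather*}
  is jointly continuous in $z$ and $t$.
  By Lemma~\ref{lem:TensorSupport}, $c=\xi_x''(0)$ is positive.
  There is therefore $t_0>0$ such that $\rho c\leq\xi_z''(t)\leq c/\rho$ for $|t|\leq t_0$ and $z$ near $x$.
  For $|t|\leq t_0$ and $x',y$ near $x$, it follows that
  \begin{gather*}
    \xi_y(\rho t)\leq1+\rho ct^2/2\leq\xi_{x'}(t).
  \end{gather*}
  This is \eqref{eq:Plane} for $|b|\leq t_0|a|$.
  On the compact set where $a^2+b^2=1$ and $|b|\geq t_0|a|$, strict convexity gives $|a|<\|ax+bh_x\|$, and hence $\|ax+\rho bh_x\|<\|ax+bh_x\|$.
  By compactness, \eqref{eq:Plane} holds there as well for $x',y$ near $x$.
\end{proof}

\section{Main Theorems}
\label{sec:Main}

For a Banach space $X$, let $p_X$ be the supremum of its types and $q_X$ the infimum of its cotypes.
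All ultrapowers are taken along a non-principal ultrafilter on $\bN$.
We need the following known results.

\begin{fct}[Ferenczi and Rosendal {\cite[Theorem~28]{FR}}]
  \label{fct:FR}
  A separable transitive Banach space is strictly convex.
\end{fct}

\begin{fct}[Maurey, Pisier and Krivine, see \cite{Maurey}; for ultrapowers see \cite{Heinrich}]
  \label{fct:MP}
  Let $X$ be an infinite-dimensional uniformly convex Banach space, and $Y$ an ultrapower of $X$.
  Then $Y$ is reflexive, and $Y^*$ is the corresponding ultrapower of $X^*$.
  The exponents $q_X$ and $q_{X^*}$ are finite, and $1/p_X+1/q_{X^*}=1$.
  Finally, $Y$ contains an isometric copy of $\ell_{q_X}^2$, and $Y^*$ one of $\ell_{q_{X^*}}^2$.
\end{fct}

\begin{fct}[Kwapie\'n \cite{Kwapien}]
  \label{fct:Kwapien}
  A Banach space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
\end{fct}

\begin{thm}
  \label{thm:Elementary}
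  Let $X$ be a Banach space with an ultrapower $Y$ in which every separable subspace is contained in a closed separable transitive subspace.
  Then $X$ is uniformly convex, and has type $p$ and cotype $q$ for all $1\leq p<2<q$.
  This applies in particular when every separable Banach space elementarily equivalent to $X$ is transitive.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:FR}, every two-dimensional subspace of $Y$ is strictly convex.
  Thus $Y$ is strictly convex, which means that $X$ is uniformly convex.
  We may assume that $X$ is infinite-dimensional, so that Fact~\ref{fct:MP} applies.
  In particular, all closed subspaces of $Y$ are reflexive.

  A copy of $\ell_{q_X}^2$ in $Y$ lies in a separable transitive subspace, so $q_X=2$ by Proposition~\ref{prp:Curvature}.
  Next, let $W\subseteq Y^*$ be isometric to $\ell_{q_{X^*}}^2$.
  Some countable subset of the unit ball of $Y$ norms $W$, and this subset lies in a closed separable transitive subspace $Z$.
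  Restriction embeds $W$ isometrically in $Z^*$.
  By Proposition~\ref{prp:Curvature} again, $q_{X^*}=2$, whence $p_X=2$.

  For the last assertion, the downward L\"owenheim-Skolem Theorem \cite{BBHU} places every separable subspace of $Y$ in a separable elementary subspace, and such a subspace is elementarily equivalent to $X$.
\end{proof}

\begin{thm}
  \label{thm:Uniform}
  Let $X$ be an $r$-Banach space which is $(\delta,\theta)$-mobile for some $\delta>0$ and $\theta<1$.
  Then its quasi-norm is a norm, there are constants $\kappa,S>0$ such that
  \begin{gather*}
    \kappa\|f\|^2\leq\Delta(x,f)\leq S^2\|f\|^2 \qquad\text{for all } x,f\in X,
  \end{gather*}
  and $X$ is isomorphic to a Hilbert space.
  This applies in particular when $X$ is separable and transitive, and the pairs of unit vectors are totally bounded modulo $\Iso_L(X)$.
\end{thm}
\begin{proof}
  Convexity and the upper bound are Lemmas~\ref{lem:Convex} and~\ref{lem:Smooth}.
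  The upper bound makes $X$ uniformly smooth, hence reflexive.
  By Lemmas~\ref{lem:Chain} and~\ref{lem:Finet} we have $\gamma_X(\delta/10)>0$.
  Lemma~\ref{lem:Below} and homogeneity now give $0<\kappa\leq1$ such that $\Delta(x,f)\geq\kappa\|f\|^2$ whenever $\|f\|\leq\delta\|x\|/10$.

  Let $x$ and $f$ be arbitrary.
  If they are linearly dependent, then $\Delta(x,f)=\|f\|^2$.
  Otherwise the segment $[x-f,x+f]$ is bounded away from $0$, and for $n$ large enough,
  \begin{gather*}
    \Delta(x,f)=\sum_{|k|<n}(n-|k|)\,\Delta(x+kf/n,\,f/n)\geq n^2\kappa\|f/n\|^2=\kappa\|f\|^2.
  \end{gather*}
  Averaging over one sign at a time, we conclude that
  \begin{gather*}
    \kappa\sum\|x_i\|^2\leq\bE\Bigl\|\sum\eps_ix_i\Bigr\|^2\leq S^2\sum\|x_i\|^2
  \end{gather*}
  for every finite sequence, and Fact~\ref{fct:Kwapien} applies.
  The last assertion follows from Lemma~\ref{lem:Effros}.
\end{proof}

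Since a Hilbert space is $(1/2,1/2)$-mobile (use a plane rotation), the hypothesis of Theorem~\ref{thm:Uniform} characterises Hilbert spaces among quasi-Banach spaces, up to isomorphism.

\begin{thm}
  \label{thm:Example}
  For every $2<p<\infty$, the space $L_p[0,1]$ has a closed subspace which is almost transitive and mobile, contains an isomorphic copy of $\ell_p$, and whose unit sphere lies in a single orbit of $\Iso_L(L_p[0,1])$.
\end{thm}
\begin{proof}
  The probability space $(\Omega,\mu)$ is standard and atomless, so we may identify it with $[0,1]$.
  The subspace $X_p$ has the first three properties by Lemmas~\ref{lem:TensorTransitive} and~\ref{lem:TensorMobile}.
  Let $v\in X_p$ be a unit vector.
  By Lemma~\ref{lem:TensorSupport}, division by $v$ is an isometry of $L_p(\mu)$ onto $L_p(|v|^p\mu)$, sending $v$ to $1$.
  The probability measure $|v|^p\mu$ is again standard and atomless, hence isomorphic to $\mu$.
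  Thus $v$ lies in the orbit of $1$.
\end{proof}

\begin{rmk}
  The space $X_p$ is uniformly convex, uniformly smooth, almost transitive and mobile, and has no cotype smaller than $p$.
  These four properties alone therefore imply neither the conclusion of Theorem~\ref{thm:Elementary} nor that of Theorem~\ref{thm:Uniform}.
  We do not claim that $X_p$ is transitive: the isometries of $L_p$ found in the last proof need not preserve it.
\end{rmk}

\end{document}
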